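# Exact entanglement Hamiltonians of finite XX chains and their realization with strongly interacting trapped atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $N$ strongly interacting atoms in a suitable static trap reproduce the whole reduced density matrix of an $N$-site partition of the critical XX chain. At leading order in the inverse interaction strength, the trace distance is at most $6\sqrt{2+\ln N}/N^2$, for periodic and open boundary conditions. A second trap reproduces all $2^N$ entanglement levels exactly. The bound follows from an exact formula for the entanglement Hamiltonian at every finite size. For both the Heisenberg and XX models, we also show that any positive exchange couplings can be produced by a trap, and that gravity gives exactly linear couplings in every motional state, with no second-order correction.

*Introduction.* The entanglement Hamiltonian of a quantum state encodes universal information that a single entropy misses [1]. In relativistic and conformal field theories it is a spatial deformation of the physical Hamiltonian [2,3]. This Bisognano-Wichmann (BW) structure suggests building the deformed Hamiltonian in the laboratory and measuring it directly [4], and it underlies recent experiments with ions and atoms [5].

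Barfknecht, Mendes-Santos and Fallani [6] proposed to generate the deformation with the trap that confines a strongly interacting one-dimensional gas. They found numerically that harmonic and linear traps give nearly parabolic and linear spin couplings. For five and ten atoms, the resulting low-lying level ratios approximate those of the entanglement spectrum. Traps have also been optimized numerically for other coupling profiles [7]. The proposal thus involves two approximations without error bounds: the trap only approximates the BW couplings, and the BW chain only approximates the entanglement Hamiltonian.

The second step is nontrivial even for the XX chain. There the BW form is exact for a half-infinite partition [8]. For a finite partition it commutes with the entanglement Hamiltonian [9] but differs from it. Eisler and Peschel related the two asymptotically for a long interval in an infinite chain [10], and left the corresponding scaling function for finite chains open [11]. Extensions to inhomogeneous chains relate the two spectra approximately [12]. Zhang *et al.* [13] gave numerical evidence that the trace distance between the two states decays as $N^{-2}$.

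Here we remove the first approximation for the Heisenberg and XX models. For the XX model we solve the second problem exactly at every size. This gives explicit error bounds and the scaling function sought in Ref. [11]. It also shows that the true decay law is $N^{-2}\sqrt{\ln N}$. Proofs are given in the Supplemental Material.

*System description.* We consider $N\ge2$ two-component atoms in a potential $V(x)$, with contact repulsion $g$ between the components and $\hbar=m=1$. To first order in $1/g$, each motional level $E$ carries the spin chain [14]

$$H_s=E-\frac1g\sum_{i=1}^{N-1}\alpha_iX_i,\qquad \alpha_i=\int_{\Gamma_i}|\partial_i\Phi|^2\,d^{N-1}x. \tag{1}$$

Here $\Phi$ is the real Slater determinant of that level, normalized on $\Omega=\{x_1<\dots<x_N\}$, and $\Gamma_i$ is the face $x_i=x_{i+1}$. Fermions give the Heisenberg model, $X_i=(1-\vec\sigma_i\cdot\vec\sigma_{i+1})/2$. Bosons with intraspecies repulsion $2g$ give the XX model, $X_i=1+(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y)/2$.

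Our target is the ground state of $-\sum_i(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y)$ on a ring with an even number $L$ of sites. Partition $A$ contains $N\le L/2$ consecutive sites, and $B$ is the rest. In Jordan-Wigner fermions, $\rho_A$ is Gaussian with single-particle entanglement energies $\varepsilon_k=\ln[(1-\zeta_k)/\zeta_k]$ [15]. The $\zeta_k$ are the eigenvalues of the $N\times N$ matrix

$$C_{ij}=\frac{\sin[\pi(i-j)/2]}{L\sin[\pi(i-j)/L]}.$$

With $h=2\pi/L$ and $a=\pi N/L$, the BW couplings [3] are $J_i=J(i)$, where

$$J(x)=\frac{\cos(hx-a)-\cos a}{h\sin a}=\frac L\pi\,\frac{\sin\frac{\pi x}L\,\sin\frac{\pi(N-x)}L}{\sin\frac{\pi N}L}. \tag{2}$$

For $L\to\infty$ this is the parabola $x(N-x)/N$. Let $T$ be the symmetric tridiagonal matrix with zero diagonal and $T_{i,i+1}=J_i$. It has the same eigenvectors as $C$, with eigenvalues $\lambda_k$. The BW state $\rho_{\rm BW}\propto\exp(\pi\sum_{ij}T_{ij}c_i^\dagger c_j)$ has single-particle energies $\tilde\varepsilon_k=-\pi\lambda_k$.

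For $N\le L/2$ sites at the end of an open chain of even length $L$, the couplings follow from Eq. (2) by the replacement

$$(N,L)\to(2N+1,\,2L+2), \tag{3}$$

with $i=1,\dots,N-1$ counted from the cut [11]. A half-partition has $J_i=\frac{L+1}{\pi}\sin\frac{\pi i}{L+1}$.

*Results.* We begin with the couplings. For any smooth confining potential and any motional state,

$$\alpha_i=\alpha_0-\sum_{j\le i}\langle V'(x_j)\rangle, \tag{4}$$

where $\alpha_0$ is the force on a hard wall at the left end and vanishes if there is no such wall. Thus $\alpha_i$ is the mean force between neighboring atoms.

For $V=-Fx$ with a single wall on the right, Eq. (4) gives $\alpha_i=Fi$ exactly, which proves the law observed in Ref. [6]. For a harmonic trap it gives $\alpha_{\lfloor N/2\rfloor}/(N\alpha_1)\to2/(3\pi)$, whereas the parabola gives $1/4$. This mismatch of about 15% survives as $N\to\infty$, but other traps remove it.

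**(i) Exact couplings.** *For every $N$ and all positive $J_1,\dots,J_{N-1}$, there is a box with $N-1$ Gaussian barriers whose motional ground state has $\alpha_i=\alpha J_i$ for all $i$, with a common $\alpha>0$.*

In particular, the BW chains of both models and both geometries can be realized exactly. For bosons, the thermal state of Eq. (1) at temperature $\alpha/(\pi gk_B)$ is then $\rho_{\rm BW}$.

To compare this state with $\rho_A$, we define

$$\omega_{A,B}(p)=\frac{\cosh hp\mp\cos a}{h\sin a},\qquad \gamma_{A,B}(p)=\exp\left[\frac12\int_{-\infty}^{\infty}\frac{\ln\omega_{A,B}(p+v)}{\cosh\pi v}\,dv\right].$$

Let $K=K_A\oplus K_B$, where the two positive trace-class operators on $L^2(\mathbb R)$ have kernels

$$K_{A,B}(p,p')=\frac1{4\,\gamma_{A,B}(p)\,\gamma_{A,B}(p')\cosh[\pi(p-p')/2]}. \tag{5}$$

**(ii) Exact entanglement Hamiltonian.** *For every even $L$, every $2\le N\le L/2$ and every mode $k$,*

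$$\varepsilon_k=\ln\frac{\det(1-\lambda_kK)}{\det(1+\lambda_kK)}=-2\sum_{m\ \rm odd}\frac{{\rm Tr}\,K^m}{m}\,\lambda_k^m. \tag{6}$$

Replacing $\lambda_k$ by $T$ gives the matrix of the entanglement Hamiltonian. For $L=\infty$ one sets $\omega_A=(p^2+N^2/4)/N$ and $K_B=0$. For open chains one applies Eq. (3) to $K$.

As $N\to\infty$ at fixed $a$, Eq. (6) gives $|\varepsilon_k|/N-\eta(|\lambda_k|/N)\to0$ uniformly in $k$, with

$$\eta(l)=\frac1{2a}\sum_\pm\int_{-\infty}^{\infty}\arcsin\frac{l\,a\sin a}{\cosh y\pm\cos a}\,dy. \tag{7}$$

This is the scaling function left open in Ref. [11]. At the spectral edge $l=2/\pi$ of a half-ring it equals $8/\pi$ times Catalan's constant, or about $2.3325$. The slope fitted in that work is $2.333$.

**(iii) Error bounds.** *For rings, open chains and their limits $L\to\infty$,*

$$\Big(1-\frac5{4N^2}\Big)|\tilde\varepsilon_k|\le|\varepsilon_k|\le\Big(1+\frac{\tilde\varepsilon_k^2}{4N^2}\Big)|\tilde\varepsilon_k|, \tag{8}$$

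$$\mathcal D\equiv\tfrac12\|\rho_A-\rho_{\rm BW}\|_1\le\frac{6\sqrt{2+\ln N}}{N^2}. \tag{9}$$

*For open chains, $N$ may be replaced by $2N+1$ in these bounds. For rings and the infinite chain the rate is sharp: $\mathcal D\ge c\sqrt{\ln N}/N^2$ for all large $N$, with an absolute constant $c>0$.*

The inequalities (8) also hold with $|\varepsilon_k|$ and $|\tilde\varepsilon_k|$ replaced by the ordered many-body gaps $\Delta_n$ and $\tilde\Delta_n$. The universal ratios $\kappa_n=\Delta_n/\Delta_r$ of Ref. [6] therefore have relative error $O(N^{-2})$ in any fixed energy window. Together, (i) and (iii) show that the gas also reproduces every bounded observable of the partition.

If only the spectrum is wanted, the error can be removed entirely. We show below that there are positive XX couplings with single-particle energies exactly $\varepsilon_k$. By (i), *some trap reproduces all $2^N$ entanglement levels exactly, up to a common scale and shift.* Its eigenvectors need not be those of $\rho_A$.

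*Experimental details.* The barriers in (i) can be made with focused light sheets. If imperfect calibration changes the XX couplings by $\delta J_i$, the bound (9) grows by at most $\pi(\sum_i\delta J_i^2/8)^{1/2}$.

Finite temperature and finite $g$ are two further sources of error, and the gravitational trap is protected against both. In a general trap, different motional states carry different couplings [16], so thermal motion broadens the spin lines. Under gravity, Eq. (4) gives $\alpha_i=Fi$ in every motional state. At order $1/g$, the spin transition frequencies are therefore independent of the motional temperature. The next order vanishes as well.

**(iv) No second-order correction.** *Let $V=-Fx$ for $x<0$, with a wall at $x=0$. The $2^N$ levels of the continuum gas that emerge from any nondegenerate motional level $E$ are the eigenvalues of*

$$E-\frac Fg\sum_{i=1}^{N-1}i\,X_i \tag{10}$$

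*up to $O(g^{-3})$, with a constant depending on $N$, $F$ and $E$.*

The known analogy between strong contact interactions and hard rods [17] suggests why. A rod at bond $i$ displaces the $i$ atoms above it, at a cost exactly linear in its length. The first-order problem for spinless bosons in this trap was treated in Ref. [18].

*Concluding remarks.* Static traps can realize the lattice BW Hamiltonians exactly. For the XX chain, the resulting state converges to the true reduced density matrix at a rate that we have determined, and the entanglement spectrum can be matched without error.

For the Heisenberg model we have proved only the statements about couplings and finite $g$. The closeness of its BW chain to the true entanglement Hamiltonian still rests on field theory and numerics. We have also not bounded the barrier heights needed in (i), nor addressed the preparation of the thermal spin state.

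## Supplemental Material

### From the trap to the couplings

**Proof of Eq. (4).** Multiply the Schrödinger equation for $\Phi$ by $\partial_i\Phi$ and integrate over $\Omega$. Since $\Phi=0$ on the boundary, we obtain the Rellich identity

$$\tfrac12\oint|\nabla\Phi|^2n_i\,dS=-\langle V'(x_i)\rangle,$$

where $n$ is the outward normal. On $\Gamma_i$ we have $|\nabla\Phi|^2=2(\partial_i\Phi)^2$ and $n_i\,dS=d^{N-1}x$, so this face contributes $\alpha_i$. Likewise $\Gamma_{i-1}$ contributes $-\alpha_{i-1}$. For $i=1$, a left wall contributes $-\alpha_0=-\frac12\int(\partial_1\Phi)^2$. No other face contributes for $i<N$, and summing over $i$ gives Eq. (4).

In the ground state of $V=x^2/2$, $\Phi^2$ is the eigenvalue density of the Gaussian unitary ensemble. The semicircle law gives $\alpha_{\lfloor N/2\rfloor}\sim(2N)^{3/2}/(3\pi)$. The mean extreme eigenvalue gives $\alpha_1\sim\sqrt{2N}$. The quoted limit follows.

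**Proof of (i).** Take the box $[0,N]$ with

$$V=\sum_{i=1}^{N-1}\frac{\delta(x-i)}{\tau b_i},\qquad \tfrac12\sqrt{J_i}\le b_i\le2\sqrt{J_i}.$$

At $\tau=0$ the cells $[j-1,j]$ decouple. Their ground states $s_j=\sqrt2\sin\pi(x-j+1)$ have energy $\pi^2/2$.

For $z$ on a small circle around $\pi^2/2$, the one-body equation $(H-z)\phi=s_j$ has the solution

$$\phi=\frac{s_j}{\pi^2/2-z}+\sum_i\phi(i)\,r_z(x-i).$$

Here $r_z$ is even, supported in $[-1,1]$, and solves the free equation on $(0,1)$ with $r_z(0)=1$ and $r_z(1)=0$. The matching condition is $\phi(i)=\frac12\tau b_i[\phi'(i^+)-\phi'(i^-)]$. It gives

$$\phi(i)=\frac{\pi\tau b_i}{\sqrt2\,(\pi^2/2-z)}+O(\tau^2)\quad\text{for } i=j-1,j,$$

and $\phi(i)=O(\tau^2)$ otherwise. Integrating over $z$ yields a basis for the lowest $N$ orbitals,

$$\phi_j=s_j+\tau\,[b_{j-1}r(x-j+1)+b_jr(x-j)]+O(\tau^2),$$

with $b_0=b_N=0$. The fixed function $r$ is even and supported in $[-1,1]$, with $r(0)=\pi/\sqrt2$. The remainder is uniform in $b$, in the $C^1$ norm on each cell. The Gram matrix is $1+O(\tau)$.

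On $\Gamma_i$, two rows of the determinant $\partial_i\Phi$ are evaluated in the same cell, so its zeroth order vanishes. A first-order term requires an adjacent cell to be empty and all other cells to be singly occupied. The coinciding atoms are the $i$th and $(i+1)$th, so these two cells must be the ones adjoining barrier $i$. Hence

$$\alpha_i=c_0\tau^2b_i^2+O(\tau^3),\qquad c_0=2\int_0^1(s_1r'-s_1'r)^2dx.$$

The integrand is nonzero at $x=0$, so $c_0>0$.

Fix a small $\tau$. The continuous function $\alpha_i/(c_0\tau^2)-J_i$ is strictly negative on the face $b_i=\frac12\sqrt{J_i}$ of the parameter box and strictly positive on the opposite face.

Now replace each delta function by a narrow Gaussian of the same area. As the width tends to zero, the potentials converge as forms on $H^1$, uniformly in $b$. The orbitals then converge in $H^1$, so the $\alpha_i$ converge and the strict signs persist. The Poincaré-Miranda theorem gives a point $b$ where all $N-1$ functions vanish. This proves (i) with $\alpha=c_0\tau^2$.

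### Derivation of the exact entanglement Hamiltonian

Kernels of the form (5), and their relation to difference operators, appear in other contexts in Ref. [19]. We obtain them by continuing the eigenvalue equation of $T$ to complex positions.

**Step 1: continuation.** Place the sites at half-integers, with $A=\{\frac12,\dots,N-\frac12\}$. The allowed fermion momenta are $q\in\frac\pi2+\frac h2+h\mathbb Z$. Let $P$ project onto the span $\mathcal F$ of the waves $e^{iqx}$ with $|q|\le\frac\pi2-\frac h2$. Then $C$ is the restriction of $P$ to $A$. Define

$$\mathcal Tw(x)=J(x+\tfrac12)\,w(x+1)+J(x-\tfrac12)\,w(x-1).$$

By Eq. (2),

$$h\sin a\;\mathcal Te^{iqx}=\left[e^{i(hx-a)}\cos(q+\tfrac h2)+e^{-i(hx-a)}\cos(q-\tfrac h2)-2\cos a\cos q\right]e^{iqx}.$$

The terms that would leave $\mathcal F$ have zero coefficient, so $\mathcal T\mathcal F\subset\mathcal F$. On the ring $\mathcal T$ is Hermitian and hence commutes with $P$. Since $J(0)=J(N)=0$, it preserves $A$, where it equals $T$. This recovers $[T,C]=0$ [9].

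Elements of $\mathcal F$ are entire functions determined by their values on the sites. If $w\in\mathcal F$ obeys $\mathcal Tw=\lambda w$ on the sites, it therefore obeys it for all complex $x$.

**Step 2: factorization.** On $0<{\rm Re}\,z<N$, take the branch of $\ln J$ that is real on the real axis, and set

$$\ln G_A(x)=\frac1{2i}\int_{{\rm Re}\,z=c}\frac{\ln J(z)\,dz}{\cos\pi(z-x)},\qquad 0<c<N,\quad|{\rm Re}\,x-c|<\tfrac12. \tag{S1}$$

This defines an analytic, zero-free function on $-\frac12<{\rm Re}\,x<N+\frac12$. The integrals for $x+\frac12$ and $x-\frac12$ combine into a contour around $z=x$, whose residue gives

$$G_A(x-\tfrac12)\,G_A(x+\tfrac12)=J(x). \tag{S2}$$

This identity extends $G_A$ analytically to ${\rm Re}\,x>-\frac32$, with a zero at $x=-\frac12$.

Define $G_B$ in the same way from $-J$ on $N-L<{\rm Re}\,z<0$. It satisfies Eq. (S2) with $-J$, extends to ${\rm Re}\,x<\frac32$, and vanishes at $x=\frac12$. On the central lines,

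$$G_A(\tfrac N2+ip)=\gamma_A(p),\qquad G_B(\tfrac{N-L}2+ip)=\gamma_B(p).$$

For large $|{\rm Im}\,z|$ we have $\ln(\pm J)=h|{\rm Im}\,z|+O(1)$. Both $|G_A|$ and $|G_B|$ are therefore comparable to $e^{h|{\rm Im}\,x|/2}$ for large $|{\rm Im}\,x|$.

For $x=ip$, move both contours to ${\rm Re}\,z=0$, where the logarithmic singularity is integrable. The two logarithms differ there by $i\pi\,{\rm sgn}({\rm Im}\,z)$. Thus $\ln(G_A/G_B)=i\pi\int_0^p dv/\cosh\pi v$, which means

$$G_A(x)/G_B(x)=\tan\theta,\qquad\theta=\tfrac\pi4+\tfrac{\pi x}2. \tag{S3}$$

**Step 3: a rank-one identity.** Let $\hat K_{A,B}$ be the operators (5) with $\gamma_{A,B}(p)$ replaced by $G_{A,B}(ip)$. Convolution with $1/[4\cosh(\pi p/2)]$ is the Fourier multiplier $1/(2\cosh s)$. All four operators are thus products of two Hilbert-Schmidt operators.

In the integral for ${\rm Tr}\,\hat K_A^m$, we can shift all $m$ contours together to the central line without meeting a singularity. The same holds for $B$. Hence

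$$\det(1+\lambda\hat K_{A,B})=\det(1+\lambda K_{A,B}).$$

Since $\cosh[\pi(p-p')/2]=\cos(\theta-\theta')$, Eq. (S3) gives

$$(\hat K_A+\hat K_B)(p,p')=\frac{1+\tan\theta\tan\theta'}{4G_A(ip)G_A(ip')\cos(\theta-\theta')}=u(p)\,u(p'), \tag{S4}$$

where $u=1/(2G_A\cos\theta)=1/(2G_B\sin\theta)$.

Put $\Lambda=2J(N/2)=2\tan(a/2)/h\ge N/2$. Because $a\le\pi/2$, both $\omega_A$ and $\omega_B$ are at least $\Lambda/2$, and so are $\gamma_A^2$ and $\gamma_B^2$. It follows that $\|K\|\le1/\Lambda$, while $\|T\|<\Lambda$. All determinants below are therefore positive.

**Step 4: amplitudes across the cut.** Let $w\in\mathcal F$ satisfy $\mathcal Tw=\lambda w$ with $|\lambda|<\Lambda$. Set $f=w/\cos\pi x$ and $\varphi=G_Af$.

On $|{\rm Re}\,x|\le1$, the function $\varphi$ is $O(e^{-\pi|{\rm Im}\,x|/2})$ at infinity. Its only possible pole is at $x=\frac12$, with residue $-G_A(\frac12)w(\frac12)/\pi$. For imaginary $x$, Eq. (S2) turns the eigenvalue equation into

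$$\varphi(x+1)+\varphi(x-1)=-\lambda f(x)/G_A(x).$$

Integrate $\varphi(z)/\sin[\pi(z-ip)/2]$ around the strip. The poles at $z=ip$ and $z=\frac12$ give

$$\int\frac{\varphi(ip'+1)+\varphi(ip'-1)}{\cosh[\pi(p-p')/2]}\,dp'=4\varphi(ip)-\frac{2G_A(\frac12)\,w(\frac12)}{\cos\theta}.$$

Dividing by $4G_A(ip)$ gives the first equation below. The second follows in the same way from $G_Bf$, whose pole is at $-\frac12$:

$$(1+\lambda\hat K_A)f=G_A(\tfrac12)\,w(\tfrac12)\,u,\qquad(1-\lambda\hat K_B)f=G_B(-\tfrac12)\,w(-\tfrac12)\,u.$$

Write $Y=1-\lambda\hat K_B$. By Eq. (S4), $1+\lambda\hat K_A=Y+\lambda\,u\otimes u$. This operator maps $Y^{-1}u$ to $(1+\lambda\int uY^{-1}u)\,u$, and the prefactor equals $\det(1+\lambda\hat K_A)/\det Y$. We conclude that

$$w(\tfrac12)\det(1-\lambda K_B)=c_1\,w(-\tfrac12)\det(1+\lambda K_A), \tag{S5}$$

where $c_1=G_B(-\frac12)/G_A(\frac12)$ does not depend on $\lambda$.

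**Step 5: proof of Eq. (6).** Let $T\psi=\lambda\psi$, and extend $\psi$ by zero to $B$. Since $T$ is tridiagonal with positive off-diagonal entries, its spectrum is simple and $\psi(\frac12)\ne0$. Hence $C\psi=\zeta\psi$, and we may normalize $\psi(\frac12)=1$.

The vector $w=P\psi\in\mathcal F$ has eigenvalue $\lambda$, and $w(\frac12)=\zeta$. Multiplication by $(-1)^{x-1/2}$ exchanges $\mathcal F$ and $\mathcal F^\perp$ and anticommutes with $\mathcal T$. Therefore

$$\bar w=(-1)^{x-1/2}(1-P)\psi$$

lies in $\mathcal F$ and has eigenvalue $-\lambda$. Its values are $\bar w(\frac12)=1-\zeta$ and $\bar w(-\frac12)=w(-\frac12)$.

Apply Eq. (S5) to $w$ and $\bar w$. The common value $w(-\frac12)$ cannot vanish, since that would force $\zeta=1-\zeta=0$. Dividing the two equations gives

$$\frac{1-\zeta}\zeta=\frac{\det(1-\lambda K_A)\det(1-\lambda K_B)}{\det(1+\lambda K_A)\det(1+\lambda K_B)},$$

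which is Eq. (6).

**Open chains.** The open-chain correlations are $P(i-j)-P(i+j)$, where $P$ is the kernel for a ring of $2L+2$ sites [11]. The open-chain matrices $C$ and $T$ are thus the restrictions to reflection-odd vectors of those for $2N+1$ sites on that ring. Their modes form a subset of the ring modes, so Eq. (6) and the error bounds below carry over with Eq. (3).

### Bounds on the spectrum

**Proof of Eq. (8).** Direct integration gives $\int dp/\omega_A=2(\pi-a)$ and $\int dp/\omega_B=2a$. The weight $1/\cosh\pi v$ is a probability density with mean zero and variance $1/4$. By Jensen's inequality,

$$\int(\gamma_A^{-2}+\gamma_B^{-2})\,dp\le2\pi.$$

For either $\omega$, with $c=\pm\cos a$,

$$|(\ln\omega)''|=\frac{h^2\,|1-c\cosh hp|}{(\cosh hp-c)^2}\le\frac{h^2}{1-\cos a}\le\frac{\pi^2}{N^2}.$$

Taylor's theorem then gives

$$|\ln(\gamma^2/\omega)|\le\frac{\pi^2}{8N^2}\le\frac5{4N^2}. \tag{S6}$$

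Hence $2\,{\rm Tr}\,K=\frac12\int(\gamma_A^{-2}+\gamma_B^{-2})\,dp\ge\pi[1-5/(4N^2)]$. All terms in Eq. (6) have the same sign, so the first term gives the lower bound.

For the upper bound we use the Kato-Seiler-Simon inequality [20]. It states that $\|f_1(p)f_2(-i\partial_p)\|_n^n\le(2\pi)^{-1}\int|f_1|^n\int|f_2|^n$ for Schatten norms with $n\ge2$. Taking $n=2m$ and using $\gamma^{-2}\le2/\Lambda$,

$${\rm Tr}\,K^m\le\int\frac{ds}{2\pi(2\cosh s)^m}\int(\gamma_A^{-2m}+\gamma_B^{-2m})\,dp\le\frac{\Lambda^{1-m}}2\int\frac{ds}{\cosh^ms}. \tag{S7}$$

Differentiation in $y$ shows that $\int{\rm artanh}(y/\cosh s)\,ds=\pi\arcsin y$. Summing Eq. (6) therefore gives

$$|\varepsilon_k|\le\pi\Lambda\arcsin y,\qquad y=\frac{|\lambda_k|}\Lambda\le\frac{2|\tilde\varepsilon_k|}{\pi N}.$$

Now $\arcsin y\le y+(\frac\pi2-1)y^3$ and $(\frac\pi2-1)\frac4{\pi^2}<\frac14$. This proves Eq. (8).

The many-body gaps are the sums $\sum_{k\in S}|\varepsilon_k|$ over subsets $S$ of modes. They obey the same inequalities because $\sum_S|\tilde\varepsilon_k|^3\le(\sum_S|\tilde\varepsilon_k|)^3$. Both bounding functions are increasing, so the inequalities survive ordering of the levels.

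**Limits.** As $L\to\infty$ at fixed $N$, the matrices $C$ and $T$ converge and ${\rm Tr}\,K_B\le a/2\to0$. Each ${\rm Tr}\,K_A^m$ converges by dominated convergence, since $\gamma_A^{-2}\le{\rm const}\cdot N/(p^2+N^2/4)$. Equation (S7) controls the sum over $m$.

For $N\to\infty$ at fixed $a$, substitute $p_1=y/h$ and $p_j=p_1+v_j$ in the integral for ${\rm Tr}\,K^m$. Equation (S6) and dominated convergence give

$${\rm Tr}\,K^m\sim\int\frac{ds}{2\pi(2\cosh s)^m}\int(\omega_A^{-m}+\omega_B^{-m})\,dp.$$

By Eq. (S7), the series for $\varepsilon/N$ has a summable majorant on the whole interval $|\lambda|\le\Lambda$. We may thus sum the limits term by term, and the arcsine identity gives Eq. (7).

**Couplings for the exact spectrum.** The series (6) is odd and strictly monotonic, and the spectrum of $T$ is simple and symmetric. The $\varepsilon_k$ are therefore distinct and symmetric about zero.

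We use the standard inverse construction [21]. The orthonormal polynomials of the uniform measure on these $N$ points define a tridiagonal matrix with positive off-diagonal entries and eigenvalues $\varepsilon_k$. Its diagonal vanishes because the measure is even. The off-diagonal entries are the required XX couplings.

### Bounds on the trace distance

**Counting modes.** We first show that

$$\#\{k:0<|\tilde\varepsilon_k|\le t\}\le\frac{4t}\pi(2+\ln N). \tag{S8}$$

Logarithmic bounds of this type are known for the infinite chain [22]. The following argument is uniform in $L$.

By Eq. (S2), $T=GSG$, where $G={\rm diag}\,G_A(j-\frac12)$ and $S$ is the hopping matrix with unit couplings. Assign site $j$ the weight $G_{jj}^{-2}$. For real $x\in(0,N)$ we have $|J(x+iv)|\ge J(x)$, so Eq. (S1) gives

$$G_A(x)^{-2}\le\frac1{J(x)}=\frac\pi L\left[\cot\frac{\pi x}L+\cot\frac{\pi(N-x)}L\right]\le\frac1x+\frac1{N-x}.$$

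The total weight is thus $W\le2(2+\ln N)$. On a block of even length, the inverse of the restricted $S$ has entries $0,\pm1$. The inverse of the restricted $T$ then has Hilbert-Schmidt norm at most the weight of the block.

Delete the last site if $N$ is odd, and group the rest into consecutive pairs. Sweep from left to right. Delete a pair whenever the weight accumulated since the previous deletion, including that pair, reaches $\pi/t$.

At most $tW/\pi$ pairs are deleted, and no remaining block has an eigenvalue in $[-t/\pi,t/\pi]$. By Cauchy interlacing, $T$ has at most as many eigenvalues in this interval as there are deleted sites. For odd $N$, one of these eigenvalues is zero. This proves Eq. (S8).

**Proof of Eq. (9).** Let $n_F(\varepsilon)=1/(1+e^\varepsilon)$. The two states are products over the same modes. Pinsker's inequality, applied to both relative entropies, gives

$$4\mathcal D^2\le\sum_k(\varepsilon_k-\tilde\varepsilon_k)\,[n_F(\tilde\varepsilon_k)-n_F(\varepsilon_k)].$$

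Put $t=|\tilde\varepsilon_k|$. By Eq. (8), $N\ge2$ and $|n_F'(\varepsilon)|\le e^{-|\varepsilon|}$, the $k$th term is at most

$$\frac{t^6e^{-t}+25\,t^2e^{-11t/16}}{16N^4}.$$

Replace each summand of the numerator by its maximum value to the left of its maximizer. The result is a nonincreasing function whose integral is less than $(694+720)+(84+154)<1700$. Zero modes do not contribute, so Eq. (S8) yields

$$4\mathcal D^2\le\frac{1700}{16N^4}\cdot\frac4\pi\,(2+\ln N)<\frac{144\,(2+\ln N)}{N^4}.$$

This is Eq. (9).

For calibration errors, let $M$ and $M'$ be the single-particle matrices of two Gaussian states. The two relative entropies add up to ${\rm Tr}\,(M-M')[n_F(M')-n_F(M)]$. This is at most $\frac14\|M-M'\|_2^2$, since $|n_F'|\le\frac14$. Inserting $\|M-M'\|_2^2=2\pi^2\sum_i\delta J_i^2$ gives the bound in the main text.

**Sharpness.** Here $c$ and $c'$ denote positive constants independent of $N$ and $L$. For $|p|\le N$ we have $\gamma_A^2\le c'N$, so ${\rm Tr}\,K^2\ge c/N$. Consequently

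$${\rm Tr}\,K^3\ge\frac{({\rm Tr}\,K^2)^2}{{\rm Tr}\,K}\ge\frac c{N^2}.$$

The first two terms of Eq. (6) then give $|\varepsilon_k|-|\tilde\varepsilon_k|\ge N^{-2}$ whenever $|\tilde\varepsilon_k|$ exceeds a constant $t_0$.

To find such modes, fix an integer $m\ge1$ and take vectors $v_j=e^{i\pi j/2}\chi(j)$. Here $\chi$ is a tent function on $[y,(1+1/m)y]$, with $y=10m(1+2/m)^\ell\le N/4$ and $\ell=0,1,\dots$. Since $J(x)\le x$ and $|J'|\le1$ on $[0,N]$, these vectors satisfy $\|Tv\|\le c'm\|v\|$. Their images have disjoint supports, so the bound holds on their span.

Thus $T$ has at least $\frac m2\ln N-O_m(1)$ eigenvalues with $|\lambda|\le c'm$. Choose $m/2>4t_0/\pi+1$. By Eq. (S8), for large $N$ there are $n=\lfloor\ln N\rfloor$ modes with $t_0<|\tilde\varepsilon_k|\le\pi c'm$.

The occupation probabilities of these modes stay away from 0 and 1, and they differ between the two states by amounts of order $N^{-2}$. Their likelihood ratio is $\prod_k(1+\xi_k)$, where under $\rho_{\rm BW}$ the $\xi_k$ are independent and centered, with $cN^{-2}\le|\xi_k|\le c'N^{-2}$. For $\xi=\sum_k\xi_k$, Hölder's inequality gives

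$$2\mathcal D\ge\langle|\xi|\rangle-O(n^2N^{-4})\ge\frac{\langle\xi^2\rangle^{3/2}}{\langle\xi^4\rangle^{1/2}}-O(n^2N^{-4})\ge\frac{c\sqrt n}{N^2}.$$

### Finite interactions in the linear potential

We prove (iv). On the ordered sector, the continuum gas is defined by the form

$$Q(\Xi,\Psi)=\int_\Omega\Big[\tfrac12\nabla\Xi^\dagger\cdot\nabla\Psi+\sum_jV(x_j)\,\Xi^\dagger\Psi\Big]+g\sum_i\int_{\Gamma_i}\Xi^\dagger X_i^{-1}\Psi.$$

The spinors vanish at the wall. On $\Gamma_i$ they take values in the range of $X_i$, on which $X_i^{-1}$ is defined and positive.

Let $D_i=(\partial_{i+1}-\partial_i)/2$ and $Z_j=-\sum_{k\le j}\partial_k$ for $i,j<N$. The derivative $Z_j-\delta_{ij}D_i$ is tangent to $\Gamma_i$, and $Z_j$ is tangent to the wall. With $H_0$ the noninteracting differential operator,

$$(H_0-E)Z_j\Phi=-Fj\,\Phi,\qquad\langle\Phi,Z_j\Phi\rangle=0.$$

For a spin state $\chi$, define

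$$\Psi_\chi=\Phi\chi+\frac1g\sum_j(Z_j\Phi)\,X_j\chi.$$

On $\Gamma_i$ this equals $g^{-1}(D_i\Phi)X_i\chi$, so it lies in the form domain. Put $R=F\sum_jjX_j$ and $q=Q-(E+\delta)\langle\cdot,\cdot\rangle$, with $\delta=O(1/g)$. Integration by parts gives

$$q(\Xi,\Psi_\chi)=-\frac1g\langle\Xi,\Phi R\chi\rangle-\delta\langle\Xi,\Psi_\chi\rangle-\frac1g\sum_{i,j}\int_{\Gamma_i}(Z_jD_i\Phi)\,\Xi^\dagger X_j\chi. \tag{S9}$$

For $\Xi=\Psi_{\chi'}$, the last term is $g^{-2}$ times a combination of the integrals $\int_{\Gamma_i}(D_i\Phi)\,Z_jD_i\Phi$. These all vanish. By antisymmetry $D_i^2\Phi=0$ on $\Gamma_i$, so each integrand is a tangential derivative of $(D_i\Phi)^2/2$. On the edges of $\Gamma_i$ two transverse nodal hyperplanes of $\Phi$ meet, so $\nabla\Phi=0$ there. Therefore

$$q(\Psi_{\chi'},\Psi_\chi)=-\chi'^\dagger(R/g+\delta)\chi+O(g^{-3}).$$

Every function in the form domain is uniquely $\Psi_\chi+\Xi$, with each spin component of $\Xi$ orthogonal to $\Phi$. For such $\Xi$, the first term of Eq. (S9) vanishes and the second is $O(g^{-2})\|\Xi\|$. Since $\int_{\Gamma_i}|\Xi|^2\le2Q(\Xi,\Xi)/g$, we obtain

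$$|q(\Xi,\Psi_\chi)|\le{\rm const}\cdot g^{-3/2}\,Q(\Xi,\Xi)^{1/2}\,\|\chi\|.$$

As $g\to\infty$, the restriction of $Q$ to these $\Xi$ increases to the Dirichlet form on the orthogonal complement of $\Phi$. The resolvents are compact, so the eigenvalues converge. Because $E$ is nondegenerate, it is not in the limiting spectrum. For large $g$, this block of $q$ therefore has a uniformly bounded inverse in the $Q$ norm and a fixed number of negative eigenvalues.

Eliminating the block leaves the Schur complement $-(R/g+\delta)+O(g^{-3})$. Up to that fixed number, its negative eigenvalues count the levels of the gas below $E+\delta$. The $2^N$ levels near $E$ thus agree with those of $E-R/g$, with multiplicity, to within $O(g^{-3})$. This proves (iv).
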